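\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Loss}{\mathcal{L}}

\title{A $0.6983$ Approximation and a $3/4$ Upper Bound\\ for Oblivious Bipartite Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In edge-weighted oblivious bipartite matching, an algorithm knows the weight of every
vertex pair but not which pairs are edges. It probes pairs of unmatched vertices and must
keep every edge it finds. Tang, Wu and Zhang gave a $(1-1/e)$-approximation. The best
ratio known is $0.69801\ldots$, proved by Peng and Tang (2026) for \textsf{Harmonic Ranking}
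with a $240$-step score function and a maximum-flow computation.

We show that \textsf{Harmonic Ranking} with a score made of three linear pieces is
$0.6983$-approximate. The proof reduces the underlying variational problem to a function
of one variable, which we bound by $21$ closed-form evaluations. We also show that no
algorithm has ratio above $3/4$, even if it is adaptive and the graph is unweighted.
The previous upper bound was $0.7961$.
\end{abstract}

\section{Introduction}

In applications such as kidney exchange, a test of compatibility commits the two parties
whenever it succeeds. Oblivious matching models this situation without any prior on the
outcomes of the tests.

\paragraph{Oblivious Matching.}
A bipartite graph $G=(L\cup R,E)$ is fixed in advance. The algorithm is given $L$, $R$ and
a weight $w_{uv}\ge0$ for every pair in $L\times R$, but not $E$. It repeatedly probes a
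pair whose endpoints are both unmatched, and the pair joins the matching if it is an edge.
The algorithm is $r$-approximate if, on every instance, the expected weight of its matching
is at least $r$ times the maximum weight $W^*$ of a matching in $G$.

\paragraph{Prior Works.}
Probing in descending order of weight gives ratio $1/2$. Tang, Wu and Zhang~\cite{TWZ}
obtained $1-1/e$ by adapting \textsf{Ranking}~\cite{KVV}, with random ranks on one side
of the graph. Huang, Sun, Wu and Zhao~\cite{HSWZ} used ranks on both sides to reach $0.659$.
They also proved upper bounds of $0.7961$ for bipartite graphs and $0.7583$ for general
graphs. Peng and Tang~\cite{PT26} then introduced \textsf{Harmonic Ranking} and certified
the ratio $0.698015475248$ by computer. This also surpassed the ratio $0.696$ of Mahdian
and Yan~\cite{MY} for unweighted graphs.

In the stochastic version of the problem, edges exist independently with known
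probabilities. Algorithms that use these probabilities achieve $1-1/e$~\cite{GKS} and
$0.641$~\cite{CHLT} with edge weights, so the best ratio there also comes from~\cite{PT26}.

\subsection{Our Results}

\begin{theorem}\label{thm:main}
\textsf{Harmonic Ranking} with the score function~\eqref{eq:h} is $0.6983$-approximate
for edge-weighted oblivious bipartite matching.
\end{theorem}

The guarantee holds for each fixed graph, so we may average it over any distribution.

\begin{corollary}
Edge-weighted stochastic bipartite matching has a $0.6983$-approximation, even when the
edges are arbitrarily correlated.
\end{corollary}

The numerical gain over~\cite{PT26} is small, about $0.0003$. The form of the algorithm,
its gain sharing and the two-curve bound of Section~\ref{sec:alg} are due to Peng and Tang,
who build on~\cite{DJK,HTWZ}. We reprove these ingredients and do not use their
certificate. What is new is the score function and the analysis in Section~\ref{sec:loss},
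which works directly with continuous ranks. Its numerical part consists of
Table~\ref{tab} and a few scalar inequalities, all of which can be checked with a calculator.

Our second result removes about half of the remaining gap.

\begin{theorem}\label{thm:hard}
No randomized adaptive algorithm for oblivious bipartite matching has ratio greater than
$3/4$, even with unit weights.
\end{theorem}

This also improves the upper bound $0.7583$ for general graphs. The optimal ratio in
$[0.6983,0.75]$ remains open. Two-curve analyses cannot go beyond $0.7027$~\cite{PT25},
so a substantially better guarantee will need a different argument.

\section{\textsf{Harmonic Ranking} with a Three-piece Score}\label{sec:alg}

\paragraph{The Algorithm.}
For $p\in[0,1]$ let
\begin{equation}\label{eq:h}
h(p)=\max\{p+0.02,\;\;1.25p-0.18,\;\;1.55p-0.45\}.
\end{equation}
Its three \emph{pieces} are $[0,0.8]$, $[0.8,0.9]$ and $[0.9,1]$. Its values at
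$0,0.8,0.9,1$ are $0.02,0.82,0.945,1.1$, and $h(p)>p$ throughout.
Every vertex $u$ draws an independent uniform rank $p_u\in[0,1]$. Pairs are probed in
descending order of the perturbed weight
\[
\pi_{uv}=w_{uv}\cdot\frac{h(p_u)h(p_v)}{h(p_u)+h(p_v)},
\]
with ties broken by a fixed order. In our convention, larger ranks are probed earlier.

\medskip
We use the randomized primal-dual method of~\cite{DJK} in the following form.

\begin{lemma}\label{lem:dual}
Suppose that non-negative random gains $\alpha_u$ always sum to the weight of the
algorithm's matching, and that $\E[\alpha_u+\alpha_v]\ge r\,w_{uv}$ for every edge $(u,v)$.
Then the algorithm is $r$-approximate.
\end{lemma}
\begin{proof}
Sum the inequality over the edges of a maximum weight matching.
\end{proof}

\paragraph{Gain Sharing.}
Define
\[
g(p,t)=\frac{h(t)}{h(p)+h(t)},\qquad f(p,t)=t\,(1-g(p,t)).
\]
When $(u,v)$ is matched, set $\alpha_u=g(p_u,p_v)w_{uv}=\pi_{uv}/h(p_u)$, and symmetrically
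for $v$. The two gains sum to $w_{uv}$. Unmatched vertices gain $0$.

\medskip
For an induced subgraph $H$, run the algorithm on $H$ with the same ranks. Let $\pi_u(H)$
be the perturbed weight of the edge that covers $u$, or $0$ if there is none. We will
repeatedly use the fact that, while a vertex is unmatched, the run selects the same edges
as the run without that vertex.

\begin{lemma}[Monotonicity]\label{lem:mono}
The value $\pi_u(H)$ is non-decreasing in $p_u$. If $u$ and $v$ are on opposite sides,
then $\pi_u(G)\ge\pi_u(G-v)$.
\end{lemma}
\begin{proof}
Suppose $u$ is matched to $v'$, and raise $p_u$. Then $\pi_{uv'}$ does not decrease, and
$(u,v')$ comes no later relative to the pairs avoiding $u$. If $u$ is still unmatched when
$(u,v')$ is reached, then the run so far agrees with the run on $H-u$, so $v'$ is also
unmatched. Thus $u$ is matched by this step, which proves the first claim.

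For the second claim let $v\in R$, and run the algorithm on $G$ and $G-v$ in parallel.
We maintain two invariants: every vertex of $L$ that is free in $G$ is free in $G-v$, and
every vertex of $R$ that is free in $G-v$ is free in $G$. If $(u',v')$ is selected in $G-v$,
then $v'$ was free in $G$, so $u'$ is matched in $G$ after this step. If it is selected in $G$,
then $u'$ was free in $G-v$, so $v'$ is matched or absent in $G-v$ after this step. Hence both
invariants persist, and $u$ is matched in $G$ no later than in $G-v$.
\end{proof}

For measurable $\beta,\theta:[0,1]\to[0,1]$, put
$a(p)=g(p,\beta(p))\one[\beta(p)>0]$ and $b(q)=g(q,\theta(q))\one[\theta(q)>0]$.
Define the \emph{loss}
\begin{equation}\label{eq:loss}
\begin{split}
\Loss(\beta,\theta)={}&\int_0^1 f(p,\beta(p))\,dp+\int_0^1 f(q,\theta(q))\,dq\\
&-\int_0^1\!\!\int_0^1\Big(a(p)\one[p<\theta(q)]+b(q)\one[q<\beta(p)]\Big)\,dp\,dq .
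\end{split}
\end{equation}

\begin{lemma}[Two Curves]\label{lem:curves}
Fix an edge $(u,v)$ and the ranks of all other vertices. There are $\beta,\theta$ such that
$\E_{p_u,p_v}[\alpha_u+\alpha_v]\ge(1-\Loss(\beta,\theta))\,w_{uv}$.
\end{lemma}
\begin{proof}
We may assume $w_{uv}>0$ and scale the weights so that $w_{uv}=1$. Write $p=p_u$, $q=p_v$,
$X(p)=\pi_u(G-v)$ and $Y(q)=\pi_v(G-u)$. Consider the disjoint sets
\[
S_u=\{(p,q):X(p)\ge\pi_{uv},\ X(p)\ge Y(q)\},\qquad
S_v=\{(p,q):Y(q)\ge\pi_{uv},\ Y(q)>X(p)\}.
\]
Suppose $(u,v)$ is not selected. Then the first of $u,v$ to be matched, say $u$, is matched
before $(u,v)$ is reached. Up to that point the run agrees with the run on $G-v$, so
$X(p)\ge\pi_{uv}$. It follows that $\alpha_u+\alpha_v=1$ outside $S_u\cup S_v$.

By Lemma~\ref{lem:mono}, $X$ and $Y$ are non-decreasing. So the section of $S_u$ at $p$ is
an initial interval, whose length we call $\beta(p)$. Define $\theta(q)$ from $S_v$ in the
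same way. If $\beta(p)>0$, continuity of $h$ gives $X(p)\ge h(p)g(p,\beta(p))$. By
Lemma~\ref{lem:mono} again, $\alpha_u\ge X(p)/h(p)\ge a(p)$ for every $q$. Similarly
$\alpha_v\ge b(q)$ for every $p$. Therefore $\E[1-\alpha_u-\alpha_v]$ is at most the integral
of $1-a(p)-b(q)$ over $S_u\cup S_v$, which is~\eqref{eq:loss}.
\end{proof}

\section{Bounding the Loss}\label{sec:loss}

We show that $\Loss<0.3017$ in three steps. We first restrict to curves on opposite sides
of a fixed step function. We then bound their loss by a function $\Psi$ of one variable.
Finally we bound $\Psi$.

Let $c=0.438$ and $\rho(p)=c\cdot\one[p>c]$. On each piece,
\begin{equation}\label{eq:intg}
\int g(p,t)\,dp=\frac{h(t)}{h'(p)}\ln\big(h(p)+h(t)\big).
\end{equation}
This gives
\begin{equation}\label{eq:mid}
\Loss(\rho,\rho)=0.876\left[0.562-0.458\left(\ln\tfrac{1.278}{0.916}
+\tfrac1{1.25}\ln\tfrac{1.403}{1.278}+\tfrac1{1.55}\ln\tfrac{1.558}{1.403}\right)\right]>0.301619 .
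\end{equation}
The first step is the standard uncrossing argument for cuts. The cut structure of the loss
was observed in~\cite{PT26}.

\begin{lemma}[Uncrossing]\label{lem:uncross}
If $\Loss(\beta,\theta)\le\Lambda$ whenever $\beta\le\rho\le\theta$, then
$\Loss(\beta,\theta)\le2\Lambda-\Loss(\rho,\rho)$ for all $\beta,\theta$.
\end{lemma}
\begin{proof}
Write $\wedge$ and $\vee$ for pointwise minimum and maximum. We claim that
\[
\Loss(\beta,\theta)+\Loss(\rho,\rho)\le
\Loss(\beta\wedge\rho,\theta\vee\rho)+\Loss(\beta\vee\rho,\theta\wedge\rho).
\]
The single integrals in~\eqref{eq:loss} contribute equally to both sides. Each subtracted
term is a non-decreasing function of $\beta(p)$ times a non-decreasing function of
$\theta(q)$, so the claim follows from the rearrangement inequality. Since $\Loss$ is
symmetric in its arguments, both terms on the right are at most $\Lambda$.
\end{proof}

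\subsection{Reduction to One Variable}

Let $\varepsilon(p)=h(p)-ph'(p)$, which equals $0.02$, $-0.18$ and $-0.45$ on the three
pieces. Write $\xi^+=\max\{\xi,0\}$, and define
\[
\omega(q,p)=\frac{\partial f(q,p)}{\partial p}=\frac{h(q)\,(h(q)+\varepsilon(p))}{(h(q)+h(p))^2},
\qquad M_x(q)=\int_0^x\omega(q,p)^+dp=\max_{t\le x}f(q,t).
\]
For $0\le y\le c\le p\le1$ define
\[
e(p,y)=f(p,y)-\int_y^1\min\{\omega(q,p)^+,g(p,y)\}\,dq,\qquad
\Psi(y)=\int_y^1M_1(q)\,dq+\int_c^1e(p,y)^+dp .
\]

\begin{lemma}\label{lem:facts}
The following hold.
\begin{enumerate}
\item[(a)] We have $\omega(q,p)\le g(p,q)$. The function $\omega(q,p)^+$ is non-decreasing
in $q$ and non-increasing in $p$. The function $e(p,y)$ is non-decreasing in $p$.
\item[(b)] For $t\le y\le c$,
\[
f(p,t)-\int_y^1\min\{\omega(q,p)^+,g(p,t)\}\,dq\le\frac{g(p,t)}{g(p,y)}\,e(p,y)\le e(p,y)^+ .
\]
In particular, $e(p,t)>0$ implies $e(p,y)>0$.
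\item[(c)] We have $\partial_q\omega(q,p)\ge1/4$ if $0.4\le p<0.8$ and $q\ge0.14$.
We have $\partial_q\omega(q,p)\ge1/8$ if $p>0.8$ and $\omega(q,p)\ge0$.
\end{enumerate}
\end{lemma}
\begin{proof}
With $s=h(q)$, $r=h(p)$ and $\varepsilon=\varepsilon(p)\le r$, we have
\[
\partial_q\omega(q,p)=h'(q)\cdot\frac{r(s+\varepsilon)+s(r-\varepsilon)}{(s+r)^3}.
\]
Part (a) follows from this formula and the definitions, since $\varepsilon(p)$ is
non-increasing.

For (b), the left side divided by $g(p,t)$ equals
$h(p)\,t/h(t)-\int_y^1\min\{\omega(q,p)^+/g(p,t),1\}\,dq$. This is non-decreasing in $t$,
because $t/h(t)$ and $g(p,t)$ increase on $[0,c]$.

For (c), note that $h'\ge1$. In each of $s$ and $r$, the displayed fraction is a positive
linear function divided by a convex one, so its minimum over a rectangle is at a corner.
On $[0.16,1.1]\times[0.42,0.82]$ the corner values exceed $0.254$. On
$[0.18,1.1]\times[0.82,0.945]$ and $[0.45,1.1]\times[0.945,1.1]$ they exceed $0.14$.
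\end{proof}

Table~\ref{tab} lists a grid $0=y_0<\dots<y_{20}=c$ and numbers $x_j$ such that
\begin{equation}\label{eq:sign}
e(p,y_j)\le0\ \text{ for } c<p<x_j,\qquad e(p,y_j)>0\ \text{ for } p>x_j+0.003 .
\end{equation}
By Lemma~\ref{lem:facts}(a), verifying~\eqref{eq:sign} takes at most two evaluations of $e$
per row, using the left limit when $x_j$ is a breakpoint. These are in closed form. The
point where $\omega(q,p)=g(p,y)$ solves a quadratic in $s=h(q)$, and in the notation above,
on each piece,
\[
\int\omega(q,p)\,dq=\frac1{h'(q)}\Big(s-(2r-\varepsilon)\ln(s+r)-\frac{r(r-\varepsilon)}{s+r}\Big).
\]
The other columns of the table are explained in Section~\ref{sec:psi}.

\begin{table}[t]
\centering\small
\begin{tabular}{cc|ccc|cc}
$y_j$&$x_j$&$\gamma_1$&$\gamma_2$&$\gamma_3$&$V_j\le$&$10^6R_j\le$\\\hline
0    &1    &--  &--  &--  &0.30085&0\\
0.040&0.900&--  &--  &0.67&0.30066&3\\
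0.080&0.800&--  &0.54&0.80&0.30114&3\\
0.100&0.800&--  &0.60&0.85&0.30147&3\\
0.115&0.800&--  &0.64&0.89&0.30158&3\\
0.130&0.800&--  &0.68&0.92&0.30158&3\\
0.145&0.773&0.53&0.72&0.95&0.30151&3\\
0.170&0.730&0.58&0.79&1   &0.30145&5\\
0.200&0.686&0.65&0.85&1   &0.30142&5\\
0.230&0.646&0.71&0.91&1   &0.30139&7\\
0.260&0.610&0.77&0.96&1   &0.30138&12\\
0.290&0.576&0.82&1   &1   &0.30142&18\\
0.320&0.545&0.87&1   &1   &0.30146&25\\
0.345&0.520&0.91&1   &1   &0.30149&34\\
0.370&0.496&0.94&1   &1   &0.30152&41\\
0.390&0.478&0.96&1   &1   &0.30154&49\\
0.400&0.469&0.97&1   &1   &0.30156&56\\
0.410&0.460&1   &1   &1   &0.30157&62\\
0.418&0.453&1   &1   &1   &0.30160&33\\
0.428&0.445&1   &1   &1   &0.30162&13\\
0.438&0.438&1   &1   &1   &0.30162&3
\end{tabular}
\caption{The first five columns are exact parameters. The last two are upper bounds.}
\label{tab}
\end{table}

\begin{lemma}[One Variable]\label{lem:reduce}
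If $\beta\le\rho\le\theta$, then $\Loss(\beta,\theta)\le\Psi(y)+8\cdot10^{-6}$ for some
$y\in[0,c]$.
\end{lemma}
\begin{proof}
Let $\kappa(q)$ be the measure of $\{p:\beta(p)>q\}$. Put $\ell_q(0)=0$, and for $t>0$ put
\[
\ell_q(t)=f(q,t)-\kappa(q)g(q,t)-\int_0^ta(p)\,dp .
\]
Then $\Loss(\beta,\theta)=\int_c^1f(p,\beta(p))\,dp+\int_0^1\ell_q(\theta(q))\,dq$, and
$\ell_q(t)$ is non-decreasing in $q$. Let $y=\inf\{q:\sup_t\ell_q(t)>0\}$. We have $y\le c$,
because $\kappa(c)=0$ and $a$ vanishes on $[0,c]$. Ranks $q<y$ contribute at most $0$.

\emph{Ranks $q>y$.} Some $t>0$ has $\ell_q(t)>0$. Since $f(q,t)=g(q,t)h(q)\,t/h(t)$ and
$t<h(t)$, this implies
\begin{equation}\label{eq:kappa}
\kappa(q)<h(q).
\end{equation}
On the first piece, the derivative of $f(q,t)-\kappa(q)g(q,t)$ in $t$ has the sign of
$h(q)+0.02-\kappa(q)$, so this function is increasing there.

Define a non-increasing step function by $\Gamma(q)=\min\{x_j,0.8\}$ for
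$q\in(y_{j-1},y_j]$, and $\Gamma(q)=c$ for $q>c$. Treating $t\le\Gamma(q)$ and
$t>\Gamma(q)$ separately, we get
\begin{align*}
\sup_t\ell_q(t)&\le f(q,\Gamma(q))-\kappa(q)g(q,\Gamma(q))+\int_{\Gamma(q)}^1(\omega(q,p)-a(p))^+dp\\
&=M_1(q)-\kappa(q)g(q,\Gamma(q))-\int_{\Gamma(q)}^1\min\{\omega(q,p)^+,a(p)\}\,dp .
\end{align*}

\emph{Collecting terms by $p$.} For $p>c$, write $\{q>y:\Gamma(q)<p\}=(Y_p,1]$ and
$t_p=\min\{\beta(p),y\}$. Integrate the last bound over $q>y$, and use
$f(p,\beta(p))=f(p,t_p)+\int_{t_p}^{\beta(p)}\omega(p,q)\,dq$. This gives
\[
\Loss(\beta,\theta)\le\int_y^1M_1(q)\,dq
+\int_c^1\Big[f(p,t_p)-\int_{Y_p}^1\min\{\omega(q,p)^+,a(p)\}\,dq\Big]dp+S,
\]
where
\[
S=\iint_{y<q<\beta(p)}\big(\omega(p,q)-g(q,\Gamma(q))\big)^+dp\,dq .
\]
The bracket is $0$ if $\beta(p)=0$. Otherwise $a(p)\ge g(p,t_p)$, so the bracket is at most
$e(p,Y_p)^+$ by Lemma~\ref{lem:facts}(b). If $Y_p>y$, then $Y_p=y_j$ for some $j$ with
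$p\le x_j$, and $e(p,Y_p)^+=0$ for almost all such $p$ by~\eqref{eq:sign}. Hence
$\Loss(\beta,\theta)\le\Psi(y)+S$.

\emph{Bounding $S$.} Only $q<c$ matters, and the integrand is at most $d(q)^+$, where
$d(q)=\omega(1,q)-g(q,\Gamma(q))$. With $z=h(q)$ we have $\omega(1,q)=1.232/(1.1+z)^2$.
So $d(q)\le0$ exactly when
\[
h(\Gamma(q))\ge\chi(z):=\frac{1.232}{z+2.2-0.022/z}.
\]
The function $\chi$ is decreasing. The following values show that $d\le0$ on $(0.011,0.41]$.
\[
\begin{array}{c|ccccc}
q\in&(0.011,0.13]&(0.13,0.32]&(0.32,0.37]&(0.37,0.40]&(0.40,0.41]\\\hline
h(\Gamma(q))\ge&0.82&0.565&0.516&0.489&0.48\\
\chi(h(q))\le&0.811&0.560&0.498&0.487&0.4799
\end{array}
\]
On each remaining step of $\Gamma$, the function $d$ is decreasing, so we bound it at the
left endpoint. For $q\le0.011$ we get $d(q)<0.006$, and by~\eqref{eq:kappa} the relevant $p$
have measure less than $0.031$. For $0.41<q<c$ we get $d(q)<0.009$, and by
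Lemma~\ref{lem:facts}(c) the integral over $p$ is at most $2\cdot0.009^2$. Thus
\[
S\le0.011\cdot0.031\cdot0.006+0.028\cdot2\cdot0.009^2<8\cdot10^{-6}.\qedhere
\]
\end{proof}

\subsection{Bounding $\Psi$}\label{sec:psi}

For $x\in[c,1]$ let $\Psi_x(y)=\int_y^1M_1(q)\,dq+\int_x^1e(p,y)\,dp$, which is at most
$\Psi(y)$. By Lemma~\ref{lem:facts}(a), $\omega(q,p)\le g(p,y)$ for $q\le y$. Therefore
\begin{equation}\label{eq:psix}
\Psi_x(y)=\int_y^1M_x(q)\,dq+\int_x^1f(p,y)\,dp
+\int_x^1\!\!\int_0^1\big(\omega(q,p)-g(p,y)\big)^+dq\,dp .
\end{equation}

Consider a row of Table~\ref{tab}, with $(x,y)=(x_j,y_j)$. Let $I_k=[l_k,r_k]$ be the part of
the $k$-th piece that lies in $[x,1]$, omitting parts of length zero. On $I_k$, the number
$\gamma_k$ approximates the value of $q$ at which the last integrand becomes positive. Define
\[
V_j=\int_y^1M_x(q)\,dq+\int_x^1f(p,y)\,dp
+\sum_k\Big[\int_{\gamma_k}^1\big(f(q,r_k)-f(q,l_k)\big)dq-(1-\gamma_k)\int_{I_k}g(p,y)\,dp\Big].
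\]
For $p\in I_k$ put $D(p)=\omega(\gamma_k,p)-g(p,y)$, replaced by its positive part if
$\gamma_k=1$. Define
\[
R_j=2\int_{I_1}D(p)^2dp+4\int_{I_2\cup I_3}D(p)^2dp .
\]
We have $M_x(q)=f(q,\min\{x,t\})$, where $t=0.8$ for $q\le0.16$, $t=0.9$ for
$0.16<q\le0.43$, and $t=1$ otherwise. So every integral in $V_j$ is given
by~\eqref{eq:intg}, while $R_j$ is the integral of a piecewise rational function.

As an example, take $y=0.2$ and $x=0.686$. To six places, the integrals of $g$ over
$I_1,I_2,I_3$ are $0.025542$, $0.019976$ and $0.017729$, and $\int_x^1f(p,y)\,dp=0.050151$.
The integrals over $q$ combine into
\[
\int_{0.2}^{0.65}\!f(q,0.686)\,dq+\int_{0.65}^{0.85}\!f(q,0.8)\,dq+\int_{0.85}^1\!f(q,0.9)\,dq
\approx0.116881+0.077448+0.068870 .
\]
Subtracting $0.35\cdot0.025542+0.15\cdot0.019976$ from the total gives $V_j\approx0.301414$.
For~\eqref{eq:sign} we find $e(0.686,0.2)\approx-0.0003$ and $e(0.689,0.2)\approx0.0004$.

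\begin{lemma}[Grid Points]\label{lem:grid}
For every $j$, we have $\Psi(y_j)\le V_j+R_j+5\cdot10^{-6}$.
\end{lemma}
\begin{proof}
Write $(x,y)=(x_j,y_j)$. Within a piece, both $g(p,y)$ and $\min\{\omega(q,p)^+,g(p,y)\}$
for $q\ge y$ have derivative in $p$ of absolute value at most
\[
\frac{2h'(p)\,g(p,y)}{h(p)+h(y)}\le\frac{h'(p)}{2h(p)}<1.1\qquad(p\ge c).
\]
So $e(\cdot,y)$ is $1.1$-Lipschitz there. No breakpoint lies in $(x,x+0.003]$, and
so~\eqref{eq:sign} gives $\Psi(y)-\Psi_x(y)\le1.1\cdot0.003^2/2<5\cdot10^{-6}$.

Now $V_j$ is obtained from~\eqref{eq:psix} by replacing the inner integral, for $p\in I_k$,
with $\int_{\gamma_k}^1(\omega(q,p)-g(p,y))\,dq$. The error is the integral of
$|\omega(q,p)-g(p,y)|$ between $\gamma_k$ and the sign change, or between $\gamma_k$ and $1$
if there is no sign change. The sign change is at some $q\ge y$, and $y\ge0.145$ whenever
$I_1$ is present. So Lemma~\ref{lem:facts}(c) applies on this range. It bounds the error by
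$2D(p)^2$ on $I_1$ and by $4D(p)^2$ on $I_2\cup I_3$. Hence $\Psi_x(y)\le V_j+R_j$.
\end{proof}

\begin{lemma}[Interpolation]\label{lem:interp}
Let $K=3/2$ if $y_j\le0.29$, and $K=1$ otherwise. On $[y_{j-1},y_j]$,
\[
\Psi\le\max\{\Psi(y_{j-1}),\Psi(y_j)\}+K(y_j-y_{j-1})^2/8 .
\]
\end{lemma}
\begin{proof}
Fix $y^*$ in the interval. Let $x=\inf\{p\ge c:e(p,y^*)>0\}$, with $x=1$ if the set is empty.
Then $\Psi(y^*)=\Psi_x(y^*)$. Since $\Psi_x\le\Psi$, it suffices to show that
$\Psi_x(y)+Ky^2/2$ is convex on the interval.

Lemma~\ref{lem:facts}(b) and~\eqref{eq:sign} give $x_j\le x\le x_{j-1}+0.003$. The table has
$x_j+y_{j-1}\ge0.8$ for all $j\ge1$, so $x\ge0.8-y$ throughout the interval. The last term
of~\eqref{eq:psix} is convex in $y$, since $g(p,y)$ is concave on the first piece. For $t\le x$
we have $\partial_yf(y,t)\le g(y,t)^2\le g(y,x)^2$. So the second derivative of the first two
terms of~\eqref{eq:psix} is at least $-(A+B)$, where, with $z=h(y)$ and $s=h(p)$,
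\[
A=g(y,x)^2,\qquad B=\int_x^1\frac{2s(s+0.02)}{(s+z)^3}\,dp .
\]

For $y\le0.29$, we use $(s+z)^3\ge s(s+0.02)(s+3z-0.02)$ and $s\ge x+0.02$ to get
\[
A\le\Big(\frac{1.1}{1.12+y}\Big)^2\le1-1.3y,\qquad
B\le\frac{2(1-x)}{x+3z}\le\frac{0.4+2y}{0.86+2y}\le0.47+1.3y .
\]
Thus $A+B<3/2$.

On the intervals above $0.29$, we have $x\le0.579$ and $z\ge0.31$, so $A<0.44$. Also
$s+0.02\le1.05s$ and $s^2/(s+z)^3\le4/(27z)$. Since $1-x\le z+0.18$, we get
$B\le\frac{8.4}{27}(1+0.18/z)<0.5$. Thus $A+B<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every two consecutive rows of Table~\ref{tab} satisfy
\[
\max\{V_{j-1}+R_{j-1},\,V_j+R_j\}+K(y_j-y_{j-1})^2/8\le0.301646 .
\]
By Lemmas~\ref{lem:grid} and~\ref{lem:interp}, $\Psi\le0.301651$ on $[0,c]$. By
Lemma~\ref{lem:reduce}, we may take $\Lambda=0.301659$ in Lemma~\ref{lem:uncross}.
Together with~\eqref{eq:mid}, this shows that for all $\beta,\theta$,
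\[
\Loss(\beta,\theta)\le2\cdot0.301659-0.301619<0.3017 .
\]
Lemma~\ref{lem:curves} now gives $\E[\alpha_u+\alpha_v]\ge0.6983\,w_{uv}$ for every edge,
and Lemma~\ref{lem:dual} completes the proof.
\end{proof}

\section{An Upper Bound for All Algorithms}

Our instance is a dense core with pendant edges. Graphs of this kind are standard hard
examples for particular greedy rules~\cite{DF,KMT}, and a bound of $3/4$ was known for the
restricted class of vertex-iterative algorithms~\cite{GT}. The argument below covers every
algorithm in the model. It relies on the rule that only unmatched vertices can be probed.

\paragraph{The Instance.}
Let $|L|=|R|=n$, and let $N$ be a uniformly random perfect matching. Each edge of $N$
independently picks one of its endpoints, uniformly at random, as its \emph{hub}. The other
endpoint is its \emph{leaf}. The graph consists of $N$ and all pairs of hubs on opposite
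sides. All weights are $1$, so $W^*=n$.

\medskip
Fix a deterministic adaptive algorithm. A \emph{test} of $e\in N$ is a pair that joins an
endpoint of $e$ to a hub outside $e$. Call $e$ and its endpoints \emph{fresh} as long as
neither $e$ nor any test of $e$ has been probed. Let $H_n=\sum_{k=1}^n1/k$.

\begin{lemma}\label{lem:fresh}
The expected number of edges of $N$ that are probed while fresh is at most $2H_n$.
\end{lemma}
\begin{proof}
Before a given step, condition on the set of hubs, the probes and answers so far, and the
set of non-fresh edges of $N$. No fresh vertex has been probed together with a hub. So
re-pairing the fresh leaves with the fresh hubs of the opposite side changes none of this
information. It follows that the $k$ fresh leaves in $L$ are paired uniformly at random
with the $k$ fresh hubs in $R$.

A probe between these two sets therefore hits $N$ with probability $1/k$. Whatever its
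outcome, the leaf stops being fresh, so $k$ decreases. The expected number of such hits is
thus at most $H_n$. The same holds with the two sides exchanged.
\end{proof}

\begin{lemma}\label{lem:flip}
The expected number of edges of $N$ in the output is at most $n/2+2H_n$.
\end{lemma}
\begin{proof}
Fix $N$, an edge $e\in N$, and the hubs of all other edges. The two choices for the hub of
$e$ give graphs that have the same tests of $e$ and differ only on those tests. So the two
runs make the same probes up to and including the one that ends the freshness of $e$.

Suppose that probe is a test. In one of the two graphs it joins two hubs and is selected,
after which $e$ cannot be selected. So with probability at most $1/2$, the edge $e$ is in the
output without having been probed while fresh. Sum over $e$ and apply Lemma~\ref{lem:fresh}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
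Suppose the output has $m_1$ edges in $N$ and $m_2$ other edges. The former use one hub each
and the latter use two, so $m_1+2m_2\le n$. By Lemma~\ref{lem:flip},
\[
\E[m_1+m_2]\le\frac{n+\E[m_1]}2\le\frac{3n}4+H_n .
\]
Averaging over its random choices gives the same bound for a randomized algorithm. Hence
on some graph in the support its ratio is at most $3/4+H_n/n$. Let $n\to\infty$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{CHLT} Z.~Chen, Z.~Huang, D.~Li and Z.~G.~Tang. Prophet secretary and matching: the
twin blessings of the largest item. SODA 2025.
\bibitem{DJK} N.~Devanur, K.~Jain and R.~Kleinberg. Randomized primal-dual analysis of
RANKING for online bipartite matching. SODA 2013.
\bibitem{DF} M.~Dyer and A.~Frieze. Randomized greedy matching. \emph{Random Structures \&
Algorithms}, 1991.
\bibitem{GKS} B.~Gamlath, S.~Kale and O.~Svensson. Beating greedy for stochastic bipartite
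matching. SODA 2019.
\bibitem{GT} G.~Goel and P.~Tripathi. Matching with our eyes closed. FOCS 2012.
\bibitem{HSWZ} Z.~Huang, E.~Sun, X.~Wu and J.~Zhao. Edge-weighted matching in the dark.
FOCS 2025. arXiv:2507.19366.
\bibitem{HTWZ} Z.~Huang, Z.~G.~Tang, X.~Wu and Y.~Zhang. Online vertex-weighted bipartite
matching: beating $1-1/e$ with random arrivals. \emph{ACM Transactions on Algorithms}, 2019.
\bibitem{KMT} C.~Karande, A.~Mehta and P.~Tripathi. Online bipartite matching with unknown
distributions. STOC 2011.
\bibitem{KVV} R.~Karp, U.~Vazirani and V.~Vazirani. An optimal algorithm for on-line
bipartite matching. STOC 1990.
\bibitem{MY} M.~Mahdian and Q.~Yan. Online bipartite matching with random arrivals: an
approach based on strongly factor-revealing LPs. STOC 2011.
\bibitem{PT25} B.~Peng and Z.~G.~Tang. Revisiting Ranking for online bipartite matching with
random arrivals: the primal-dual analysis. EC 2025. arXiv:2503.04196.
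\bibitem{PT26} B.~Peng and Z.~G.~Tang. Harmonic Ranking for edge-weighted oblivious matching.
arXiv:2608.12176, 2026.
\bibitem{TWZ} Z.~G.~Tang, X.~Wu and Y.~Zhang. A simple $1-1/e$ approximation for oblivious
bipartite matching. arXiv:2002.06037, 2020.
\end{thebibliography}
\end{document}
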